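\documentclass[a4paper,12pt,reqno]{amsart}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\check R}
\newcommand{\spl}{\operatorname{spl}}
\newcommand{\mer}{\operatorname{mer}}
\newcommand{\web}{\operatorname{web}}

\begin{document}

\title[Reflecting alternating sign matrices]{Vertically symmetric alternating sign matrices in higher rank: the open $A_{k-1}$ model and its sum rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2005, Di Francesco found integers $A^{(k)}_V(n)$ as sum rules of the level one boundary quantum Knizhnik--Zamolodchikov equation for $U_q(\mathfrak{sl}_k)$. For $k=2$ they count vertically symmetric alternating sign matrices, and he asked what they count in general. We define reflecting $k$--ASMs, which are certain $(2n-1)\times kn$ matrices with entries $0,\pm1$, and show that $A^{(k)}_V(n)$ is their enumeration with respect to explicit positive local weights. (For $k=2$ all weights are $1$.) This enumeration appears as the lowest coefficient of a specialization of a domain wall partition function, which we identify with a symplectic character. We also attach an $\mathfrak{sl}_k$ web to each matrix and prove, for generic $q$ as well as at the Razumov--Stroganov point, that the homogeneous solution of the equation is a weighted sum of these webs. This gives a Razumov--Stroganov type formula for the open $A_{k-1}$ model in every rank.
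\end{abstract}

\maketitle

\section{Introduction}

Fix integers $k\ge2$ and $n\ge1$, and put $N=kn$ and $\theta=k+1$. We consider $(2n-1)\times N$ matrices with entries in $\{0,1,-1\}$ such that
\begin{itemize}
\item[(a)] the non--zero entries of each column alternate and add up to $1$;
\item[(b)] odd rows have sum $k$, even rows have sum $0$, and all partial row sums, taken from the left, lie in $\{0,1,\ldots,k\}$.
\end{itemize}
Each of the $N+1$ gaps of a row, including its two ends, has a {\it height}. If $p$ is the sum of the entries to the left of the gap, the height is $k-p$ in an odd row and $p$ in an even row. An entry is {\it occupied} if the entries above it add up to $1$, and {\it vacant} otherwise. The {\it level} of an entry is the larger of the two adjacent heights, increased by one if the entry is a vacant $0$.

The first $j$ entries of row $2j$ are called {\it exempt}. A {\it reflecting $k$--ASM of order $n$} is a matrix with (a) and (b) in which all non--exempt entries have their level in $\{1,2,\ldots,k\}$. We denote the set of these matrices by $\mathcal R_{n,k}$. Here is an element of $\mathcal R_{2,3}$ together with its levels.
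$$
\begin{pmatrix}1&0&0&1&0&1\\0&0&1&0&0&-1\\0&1&0&0&1&1\end{pmatrix}
\qquad\qquad
\begin{matrix}3&3&3&2&2&1\\ \ast&1&1&1&2&1\\3&3&2&2&2&1\end{matrix}
$$

\medskip

Alternating sign matrices (ASMs) were first counted by Zeilberger \cite{zeilberger}, and the vertically symmetric ones by Kuperberg \cite{kuperberg}. The same numbers occur in the ground states of the $O(1)$ loop model with periodic and with reflecting boundaries; see \cite{rs,df}. Di Francesco and Zinn-Justin \cite{dz} extended the periodic sum rule from $\mathfrak{sl}_2$ to $\mathfrak{sl}_k$ by means of the quantum Knizhnik--Zamolodchikov (qKZ) equation. They asked for an interpretation of the resulting integers, possibly by partition functions with domain wall boundary conditions.

Di Francesco \cite{df} then treated reflecting boundaries, which are the subject of this article. Let $\ell_1<\dots<\ell_N$ be the positive integers below $\theta n$ that are not divisible by $\theta$. Up to normalization, his sum rule is the symplectic character
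$$
\chi_n(x_1,\ldots,x_N)=\frac{\det_{1\le i,j\le N}(x_j^{\ell_i}-x_j^{-\ell_i})}{\det_{1\le i,j\le N}(x_j^{i}-x_j^{-i})},
$$
and it leads to the numbers
$$
A_V^{(k)}(n)=\frac{\chi_n(1,\ldots,1)}{\theta^{n(n-1)}}
=\frac1{\theta^{n(n-1)}}\prod_{i=1}^N\frac{\ell_i}{i}\prod_{1\le i<j\le N}\frac{\ell_j^2-\ell_i^2}{j^2-i^2}.
$$
For $k=2$ these are the numbers $1,3,26,646,\ldots$ of vertically symmetric $(2n+1)\times(2n+1)$ ASMs \cite{kuperberg,okada}. In the conclusion of \cite{df} it is stated as an expectation that, for general $k$, they count generalizations of these matrices. We know of no earlier solution for $k\ge3$. Our first result gives one in the form of a weighted enumeration.

\begin{theo}\label{count}
Let $[m]=\sin(m\pi/\theta)/\sin(\pi/\theta)$ and $[k]!=[1][2]\cdots[k]$. For $M\in\mathcal R_{n,k}$, let $w(M)$ be the product of the positive numbers $[\ell]$, where $\ell$ runs through the levels of the non--exempt entries of $M$. Then
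$$
\sum_{M\in\mathcal R_{n,k}}w(M)=([k]!)^{n(2n-1)}A_V^{(k)}(n).
$$
\end{theo}

For $k=2$ we have $[1]=[2]=1$, so this is a plain count. For $k=3$, an entry of level $2$ has weight $\sqrt2$ and all others have weight $1$. The matrix above has weight $8$, and the weights of the $20$ elements of $\mathcal R_{2,3}$ add up to $104=8\cdot13=8\cdot A_V^{(3)}(2)$.

\medskip

The proof is the content of Sections~\ref{model}--\ref{completion}. We drop the condition on the levels and introduce spectral parameters. The resulting partition function is a multiple of $\chi_n$ (Theorem~\ref{character}). The reflecting $k$--ASMs are then recovered as the terms of lowest order in a specialization.

In Section~\ref{ground} we pass from the sum rule to the vector behind it. We show that a vector--valued version of the partition function is the minimal solution of the boundary qKZ equation. Hence the homogeneous solution is a sum over $\mathcal R_{n,k}$, with one web for each matrix (Theorem~\ref{vector}).

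Several ingredients are known. Rows that come in pairs joined at a wall go back to Sklyanin \cite{sklyanin}, Tsuchiya \cite{tsuchiya} and Kuperberg \cite{kuperberg}. The closest earlier result on the enumerative side is Okada's evaluation \cite{okada} of Kuperberg's determinants by characters at a third root of unity. Our vertex weights arise by fusion \cite{krs,jimbo} from those of Perk and Schultz \cite{ps}; fused weights of this kind are studied in \cite{abw}. The vanishing conditions that we use are wheel conditions in the sense of \cite{fjmm}. For webs, see \cite{moy,ckm}.

\section{Which vertex model lies behind these matrices?}\label{model}

Let $q=e^\eta$ with $q^2\ne1$, and set $[x]=(q^x-q^{-x})/(q-q^{-1})$. We assume throughout that $[k]!\ne0$. The numbers in Theorem~\ref{count} correspond to $\eta=i\pi/\theta$.

We treat two cases simultaneously. In the {\it scalar case}, $V$ is the vector space with the single basis letter $1$. In the {\it web case}, it has the basis letters $1,\ldots,k$. Let $W$ be obtained from $V$ by adding a basis letter $0$. Define $e$ on $W\otimes W$ by
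$$
e(a\otimes b)=q^{-1}a\otimes b+b\otimes a,\qquad e(b\otimes a)=a\otimes b+q\,b\otimes a\qquad(a<b)
$$
and $e(0\otimes0)=[2]\,0\otimes0$. For $a\ge1$, set $e(a\otimes a)=[2]\,a\otimes a$ in the scalar case and $e(a\otimes a)=0$ in the web case. Write $e_i$ for $e$ acting on the factors $i,i+1$ of a tensor power, and put
$$
\R_i(x)=[1-x]+[x]e_i .
$$

We use the following standard facts \cite{ps,jimbo}. The $e_i$ represent the Hecke algebra: $e_i^2=[2]e_i$, and the $e_i-q^{-1}$ satisfy the braid relations. Therefore
\begin{equation}\label{ybe}
\R_i(x)\R_{i+1}(x+x')\R_i(x')=\R_{i+1}(x')\R_i(x+x')\R_{i+1}(x).
\end{equation}
If $[m]!\neq0$, the Hecke algebra on $m$ strands contains a non--zero idempotent $a_m$ with $e_ia_m=a_me_i=[2]a_m$ for all $i<m$. For $U=V$ or $U=W$ we put $\Lambda^mU=a_mU^{\otimes m}$. Then
\begin{equation}\label{idem}
\R_1(1)\R_2(2)\cdots\R_{m-1}(m-1)=[m]!\,a_m\qquad\text{on }\Lambda^{m-1}U\otimes U.
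\end{equation}

A {\it split} $\spl$ is the inclusion of $\Lambda^hU$ in $U\otimes\Lambda^{h-1}U$ or in $\Lambda^{h-1}U\otimes U$. A {\it merge} $\mer$ is the map $[h]a_h$ in the opposite direction. We have two maps $\Lambda^hU\otimes U\to U\otimes\Lambda^hU$, namely
$$
A=\spl\circ\mer,\qquad B=(1\otimes\mer)\circ(\spl\otimes1).
$$
The first passes through $\Lambda^{h+1}U$, and the second through $U\otimes\Lambda^{h-1}U\otimes U$. For $h=0$, $A$ is the identity and $B=0$. The mirror images of these maps are also denoted by $A$ and $B$.

In the scalar case, $\Lambda^hV$ is spanned by $1^{\otimes h}$, and $\spl=1$, $\mer=[h]$, $A=[h+1]$, $B=[h]$. We put $\Omega=1^{\otimes k}$.

In the web case, $\Lambda^hV$ has the basis $\langle I\rangle=\sum_w q^{\operatorname{inv}(w)}w$, where $I$ is an $h$--subset of $\{1,\ldots,k\}$ and $w$ runs through its orderings. We have
$$
\spl\langle I\rangle=\sum_{a\in I}q^{\#\{i\in I:\,i<a\}}a\otimes\langle I\setminus a\rangle,\qquad
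\mer(\langle J\rangle\otimes a)=q^{-\#\{j\in J:\,j<a\}}\langle J\cup a\rangle
$$
for $a\notin J$, and the merge is $0$ for $a\in J$. The mirror maps have $>$ in place of $<$. We put $\Omega=\langle\{1,\ldots,k\}\rangle$. These formulas give
\begin{equation}\label{flip}
A(\Omega\otimes a)=0,\qquad B(\Omega\otimes a)=a\otimes\Omega .
\end{equation}

In both cases all matrix entries are Laurent polynomials in $q$. Thus it suffices to prove identities between these maps for generic $q$.

\medskip

Now take any matrix with (a) and (b). Append a zero row as row $2n$; its heights are $0$ and its entries are occupied. We read the rows from top to bottom. Odd rows are read from left to right, starting with $\Omega\in\Lambda^kV$. Even rows are read from right to left, starting with $1\in\Lambda^0V$. Every row ends at height $0$.

At each moment we have a vector in a tensor product. It has one factor $V$ for each column whose entries read so far add up to $1$, and one factor $\Lambda^hV$ for the current gap of height $h$. The factors are ordered from left to right. Let $y,z_1,\ldots,z_N$ be parameters. For an entry in column $j$, put $u=y-z_j$ in odd rows and $u=y+z_j$ in even rows. If $h$ is the larger of its two heights, the entry acts as follows.
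\begin{equation}\label{table}
\begin{array}{c|c|c|c}
\text{vacant }0&\text{occupied }0&1&-1\\ \hline
[u+k-h]&[u]A+[1-u]B&[k-h+1]\spl&\mer
\end{array}
\end{equation}
The outcome is a vector in $V^{\otimes N}$. The {\it partition function} $Z_n(z)=Z_n(z_1,\ldots,z_N)$ is the sum of these vectors over all matrices with (a) and (b), and $Z_0=1$. In the scalar case we regard it as a number, and an occupied $0$ has weight
$$
[u][h+1]+[1-u][h]=[u+h].
$$

\medskip

We explain where \eqref{table} comes from. For $\xi\in\Lambda^hV$, let $(\xi,p)$ be the sum over all ways of inserting $p$ zeros into $\xi$. Each term is weighted by $q$ to the number of pairs consisting of a non--zero letter and a zero to its right. The vectors $(\xi,p)$ with $h+p=m$ make up $\Lambda^mW$.

\begin{lem}\label{fusion}
Let $q$ be generic, and let
$$
L_m(u)=\R_1(u)\R_2(u+1)\cdots\R_m(u+m-1),\qquad L'_m(u)=\R_m(u)\cdots\R_1(u+m-1).
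$$
Then $L_m(u)$ maps $\Lambda^mW\otimes W$ to $W\otimes\Lambda^mW$, and $L'_m(u)$ maps $W\otimes\Lambda^mW$ to $\Lambda^mW\otimes W$. Divide by $[u+1]\cdots[u+m-1]$, and view the letter $0$ in the single factor $W$ as a vacant column. Then both maps act on the vectors $(\xi,p)$ by \eqref{table} with $m$ in place of $k$, except that an entry $\pm1$ has an additional factor $g^{\pm1}$. Here $g=q^{m-h+u}$ for $L_m$, and $g=q^{1-h-u}$ for $L'_m$.
\end{lem}

\begin{proof}
We first show that, on $\Lambda^mW\otimes W$,
\begin{equation}\label{fused}
L_m(u)=[u+1]\cdots[u+m-1]\,\big([u]A+[1-u]B\big),
\end{equation}
where $A$ and $B$ are formed with $U=W$. Both sides are linear combinations of $q^{mu},q^{(m-2)u},\ldots,q^{-mu}$. So it suffices to compare them at $u=1,0,\ldots,1-m$. For $u=1$ and $u=0$, use \eqref{idem} and $\R(0)=1$. For $u=-j$ with $1\le j<m$, the factor $\R_{j+1}$ is the identity. Hence $\R_j(-1)=[2]-e_j$ can be moved to the right, where it kills $\Lambda^mW\otimes W$. This proves \eqref{fused}. Its mirror image holds for $L'_m$.

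The two splits of $(\xi,p)$ are
$$
0\otimes(\xi,p-1)+q^p(\spl\xi,p)\qquad\text{and}\qquad q^h(\xi,p-1)\otimes0+(\spl\xi,p),
$$
where the zeros are inserted into the factor $\Lambda^{h-1}V$ of $\spl\xi$. For $c\in V$, the merges are
\begin{align*}
(\xi,p)\otimes0&\mapsto[p+1](\xi,p+1),&0\otimes(\xi,p)&\mapsto q^{-h}[p+1](\xi,p+1),\\
(\xi,p)\otimes c&\mapsto q^{-p}(\mer(\xi\otimes c),p),&c\otimes(\xi,p)&\mapsto(\mer(c\otimes\xi),p).
\end{align*}
Indeed, replacing an adjacent pair $0\otimes c$ by $c\otimes0$ multiplies the image under an idempotent $a_m$ by $q$. Moreover, the squares of the weights in $(\xi,p)$ add up to $q^{hp}[h+p]!/([h]![p]!)$.

Substituting these formulas into \eqref{fused} and its mirror image gives the assertion. The identities needed are
$$
[u][p+1]+[1-u][p]=[u+p],\quad q[u]+[1-u]=q^u,\quad [u]+q[1-u]=q^{1-u}.\qedhere
$$
\end{proof}

Thus we may replace each row by $k$ strands that carry $W$ and cross the columns by $L_k(y-z_j)$ or $L'_k(y+z_j)$. The columns start with the letter $0$. Odd rows start with $\Omega$, even rows start with $0^{\otimes k}$, and all rows end with $0^{\otimes k}$. We call the resulting vector the {\it network}.

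Consider the product of the factors $g^{\pm1}$ for a given matrix. The part that does not involve $z$ telescopes along each row. The rest is $\prod_jq^{-z_j}$, because all column sums are $1$. Hence the network equals $Z_n(z)$ times a scalar function that is symmetric in $z$ and not identically zero.

\section{From the partition function to a Laurent polynomial}\label{properties}

Let $s_iz$ be $z$ with $z_i$ and $z_{i+1}$ exchanged. We put
$$
\Phi_n(z)=\frac{Z_n(z)}{\prod_{j=1}^N[y+z_j]},\qquad D=[2y][2y+1]\cdots[2y+k-1].
$$

\begin{lem}\label{four}
In both cases the following statements hold.
\begin{itemize}
\item[(i)] $\R_i(z_i-z_{i+1})\Phi_n(z)=[1+z_i-z_{i+1}]\,\Phi_n(s_iz)$ for $1\le i<N$.
\item[(ii)] $\Phi_n$ is even in $z_N$.
\item[(iii)] $\Phi_n$ is a Laurent polynomial in the $q^{2z_j}$, with all exponents between $-(n-1)$ and $n-1$.
\item[(iv)] For $z'=(z_{k+1},\ldots,z_N)$,
\begin{multline*}
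\Phi_n(y,y+1,\ldots,y+k-1,z')\\
=([k]!)^nD^{n-1}\prod_{j>k}[y+k-z_j][y+k+z_j]\cdot\Omega\otimes\Phi_{n-1}(z').
\end{multline*}
\end{itemize}
\end{lem}

\begin{proof}
(i) Apply $\R_i(z_i-z_{i+1})$ at the bottom of the network. By \eqref{ybe}, it can be moved up through each horizontal strand, in either direction of travel, and this exchanges $z_i$ and $z_{i+1}$. At the top it acts on $0\otimes0$ by the scalar $[1+z_i-z_{i+1}]$. Symmetric factors do not affect the relation, so it holds for $Z_n$ and for $\Phi_n$.

(ii) All heights to the right of the last column are $0$. So the entries of this column in rows $2i-1$ and $2i$ form one of the pairs below. We list their dependence on $z=z_N$, which is always through a scalar factor.
$$
\begin{array}{c|c}
(0,0),\text{ vacant}&[y+k-z][y+k+z]\\
(0,0),\text{ occupied}&[y-z][y+z]\\
(1,-1)&1\\
(1,0)&[y+z]\\
(0,-1)&[y-z]
\end{array}
$$
The pair $(1,0)$ occurs exactly once more than the pair $(0,-1)$. Hence each term of $Z_n$ is $[y+z_N]$ times an even Laurent polynomial in $q^{z_N}$.

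(iii) A zero in column $j$ contributes a linear combination of $q^{z_j}$ and $q^{-z_j}$, and a non--zero entry does not depend on $z_j$. Each column has an odd number of zeros, at most $2n-1$. Thus $Z_n$ involves only odd powers $q^{mz_j}$ with $|m|\le 2n-1$. We have just seen that $Z_n$ vanishes at $z_N=-y$. By (i), it vanishes at $z_j=-y$ for each $j$. This implies (iii).

(iv) In the first row, a vacant zero in column $r$ at height $k-r+1$ has weight $[1-r+r-1]=0$. By induction on $r$, this row begins with $k$ ones. They contribute $[k]!\,\Omega$, and the rest of the row is zero.

All further entries in the first $k$ columns are now forced to be occupied zeros. Indeed, a $-1$ would make the height exceed $k$ in an odd row and become negative in an even row. In each even row these zeros have height $0$ and contribute $D$. In each further odd row they have height $k$ and contribute $[k]!$. In the scalar case this is $\prod_r[k+1-r]$, and in the web case it is $\prod_r[r]$ by \eqref{flip}.

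In the columns $j>k$, the first two rows consist of vacant zeros of height $0$. They contribute $\prod_{j>k}[y+k-z_j][y+k+z_j]$. What remains is $Z_{n-1}(z')$. Dividing by $\prod_j[y+z_j]$ gives (iv).
\end{proof}

\section{Completion of the proof of Theorem~\ref{count}}\label{completion}

In this section we are in the scalar case with $\eta=i\pi/\theta$.

\begin{theo}\label{character}
We have
$$
Z_n(z)=([k]!)^{n+3\binom n2}\,D^{\binom n2}\,\prod_{j=1}^N[y+z_j]\cdot\frac{\chi_n(q^{2z_1},\ldots,q^{2z_N})}{\theta^{n(n-1)}}.
$$
\end{theo}

\begin{proof}
Let $X(t)=q^{2t}+q^{-2t}$ and $X_j=X(z_j)$. Each $e_i$ acts on $V^{\otimes N}$ by $[2]$. So Lemma~\ref{four} shows that $\Phi_n$ is a symmetric polynomial in $X_1,\ldots,X_N$, of degree at most $n-1$ in each variable. By an {\it $m$--string} we mean a specialization $(z_1,\ldots,z_m)=(t,t+1,\ldots,t+m-1)$. For $n=1$ the theorem is Lemma~\ref{four}(iv), so let $n\ge2$.

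\medskip

{\it The function $\Phi_n$ vanishes on $\theta$--strings.} Let $q$ be generic for a moment. On a $\theta$--string, a single horizontal strand of the network crosses the first $\theta$ columns by an operator $L_\theta$ or $L'_\theta$. By Lemma~\ref{fusion}, the state of these columns stays in $\Lambda^\theta W$, and the number of ones in it changes by at most one at each strand. This number goes from $0$ to $\theta$. Every step from $\theta-1$ to $\theta$ contains the factor $\mer=[\theta]$, and all other factors are regular at our value of $q$. Since $[\theta]=0$ there, the network vanishes, and so does $\Phi_n$.

\medskip

{\it Properties of $\chi_n$.} Let $X=x+x^{-1}$, and let $T(X)=x^\theta+x^{-\theta}$. This is a monic polynomial of degree $\theta$ in $X$, and the roots of $T(X)-T(X(t))$ are $X(t),\ldots,X(t+k)$.

The monic polynomials $(x^{\ell_i}-x^{-\ell_i})/(x-x^{-1})$ span the same space as the $X^rT^s$ with $0\le r<k$ and $0\le s<n$, and they have the same degrees. To see this, note that $(x^{r+1}-x^{-r-1})(x^{\theta s}+x^{-\theta s})$ contains no exponent divisible by $\theta$, and compare dimensions. With the columns ordered by degree, we obtain
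$$
\chi_n=\det\big(X_j^rT(X_j)^s\big)\Big/\prod_{i<j}(X_j-X_i).
$$
So $\chi_n$ has degree at most $n-1$ in each $X_j$. On a $\theta$--string, $T$ takes the same value in $\theta$ rows. These rows span a space of dimension at most $k$, and thus $\chi_n=0$. On a $k$--string, replace $T$ by $T-T(X(t))$. The matrix becomes block triangular, which gives
\begin{equation}\label{chirec}
\chi_n=\prod_{j>k}\big(X_j-X(t+k)\big)\cdot\chi_{n-1}(q^{2z_{k+1}},\ldots,q^{2z_N}).
\end{equation}

\medskip

{\it Comparison.} Put $\kappa=4\sin^2(\pi/\theta)$, so that
$$
X_j-X(y+k)=\kappa\,[y+k-z_j][y+k+z_j].
$$
Define $c_1=[k]!$ and $c_n=c_{n-1}([k]!)^nD^{n-1}\kappa^{-k(n-1)}$. We show by induction that $F=\Phi_n-c_n\chi_n$ is zero. By Lemma~\ref{four}(iv) and \eqref{chirec}, $F$ vanishes on the particular $k$--string with $t=y$.

Suppose that $F$ vanishes on all $(m+1)$--strings, where $1\le m\le k$. Its restriction to $m$--strings is then divisible by $\prod_{j>m}(X_j-X(t+m))$. As a Laurent polynomial in $q^{2t}$, this product has extreme exponents $\pm(N-m)$. The exponents of the restriction are bounded in absolute value by $m(n-1)$.

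For $m=k$ the two numbers agree. So the quotient does not depend on $t$, and it is zero because it vanishes at $t=y$. For $m<k$ we have $N-m>m(n-1)$, and the restriction is zero as well. Descending from $m=k$ to $m=1$ gives $F=0$.

Finally, $\prod_{r=1}^k2\sin(r\pi/\theta)=\theta$ implies $\kappa^{-k}=([k]!)^2/\theta^2$. This gives the stated value of $c_n$.
\end{proof}

We now specialize $z_1=\dots=z_N=y$, so that $u=0$ in odd rows and $u=2y$ in even rows. Call an entry a {\it defect} if its level is $0$ or $k+1$. These are the occupied zeros of height $0$ and the vacant zeros of height $k$. The next lemma is valid in both cases and for all admissible $q$.

\begin{lem}\label{lowest}
As $y\to0$, the quotient $Z_n(y,\ldots,y)/[2y]^{N+\binom n2}$ tends to a sum over $\mathcal R_{n,k}$. In this sum the exempt entries and row $2n$ act as the identity, and all other entries act by \eqref{table} with $u=0$.
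\end{lem}

\begin{proof}
By \eqref{table}, a defect acts as $[u]$ times the identity. Hence only matrices without defects in odd rows contribute, and each defect in an even row gives the factor $[2y]$.

We claim that the exempt entries of such a matrix are defects. Suppose that the first $j-1$ entries of row $2j-1$ are occupied. This row starts at height $k$. It therefore consists of occupied zeros up to its first vacant entry, and that entry must be $1$. So the first $j$ entries of row $2j$ are occupied. This row has height $0$ at its left end, and thus these entries are zeros of height $0$. They are defects, and the first $j$ entries of the next row are occupied. The claim follows by induction.

Together with the $N$ entries of row $2n$, we have found $N+\binom n2$ defects. There are no further ones precisely if the matrix belongs to $\mathcal R_{n,k}$.
\end{proof}

In the scalar case with $u=0$, a vacant entry of level $\ell$ has weight $[k+1-\ell]$, and an occupied entry of level $\ell$ has weight $[\ell]$. At our root of unity these are equal. So the limit in Lemma~\ref{lowest} is $\sum_Mw(M)$. By Theorem~\ref{character}, it is also
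$$
([k]!)^{n+3\binom n2}\,([k-1]!)^{\binom n2}\,A_V^{(k)}(n).
$$
Since $[k]=1$ and $n+4\binom n2=n(2n-1)$, Theorem~\ref{count} follows.

\section{A formula for the solution of the boundary qKZ equation}\label{ground}

From now on we are in the web case. We consider Laurent polynomials $\Psi$ in the $q^{2z_j}$ with values in the span of the words that contain each of the letters $1,\ldots,k$ exactly $n$ times. In additive variables, the level one boundary qKZ equation is the system
\begin{equation}\label{qkz}
\begin{gathered}
\R_i(z_i-z_{i+1})\Psi(z)=[1+z_i-z_{i+1}]\Psi(s_iz)\qquad(1\le i<N),\\
\Psi(-z_1-\theta,z_2,\ldots,z_N)=\Psi(z)=\Psi(z_1,\ldots,z_{N-1},-z_N).
\end{gathered}
\end{equation}
With $x=z_i-z_{i+1}$, the first line can be written as
\begin{equation}\label{dd}
[x]\,(e_i-[2])\Psi(z)=[1+x]\,\big(\Psi(s_iz)-\Psi(z)\big).
\end{equation}
If $a<b$, this expresses the component of a word $\cdots ba\cdots$ in terms of the component of $\cdots ab\cdots$. So a solution of \eqref{dd} is determined by its component at the word $w_0=1^n2^n\cdots k^n$.

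The {\it $m$--th block} is the set of positions of the letter $m$ in $w_0$. Let
$$
P_m=\prod_{i<j\text{ in block }m}[1+z_i-z_j]\,[z_i+z_j+k-m+1].
$$
The {\it minimal solution} is the solution of \eqref{qkz} with $\Psi_{w_0}=P_1\cdots P_k$. Up to a change of variables, basis and normalization, this is the solution studied in \cite{df}. Its existence will also follow from the proof below.

For $M\in\mathcal R_{n,k}$, let $\web(M)\in V^{\otimes N}$ be the vector obtained by reading $M$ as in Section~\ref{model} with the following rule. Each $1$ is a split, each $-1$ is a merge, each non--exempt occupied zero is $B$, and all other entries act as the identity. This is the evaluation of a single $\mathfrak{sl}_k$ web. Let $c(M)$ be the product of the $[k+1-\ell]$, where $\ell$ runs through the levels of the vacant entries of $M$.

\begin{theo}\label{vector}
Suppose that $q^2\ne1$ and $[k]!\neq0$, and let $\Psi$ be the minimal solution. There is a constant $C\ne0$, depending only on $k$, $n$ and $q$, such that
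\begin{equation}\label{zpsi}
Z_n(z)=C\,D^{\binom n2}\prod_{j=1}^N[y+z_j]\cdot\Psi(z)
\end{equation}
and
\begin{equation}\label{websum}
\sum_{M\in\mathcal R_{n,k}}c(M)\web(M)=C\,([k-1]!)^{\binom n2}\,\Psi(0,\ldots,0)\ne0.
\end{equation}
If $q=e^{i\pi/\theta}$, this vector is an eigenvector of the open Hamiltonian $e_1+\dots+e_{N-1}$, with eigenvalue $2(N-1)\cos(\pi/\theta)$.
\end{theo}

\begin{proof}
Write $\Phi=\Phi_n$. We use repeatedly the following consequence of Lemma~\ref{four}(i): if $\Phi$ vanishes at $z$ and $[1+z_i-z_{i+1}]\ne0$, then it vanishes at $s_iz$.

\medskip

{\it A vanishing property.} Fix $m$. Let $F$ be the part of $\Phi$ that consists of the words beginning with $1^n\cdots(m-1)^n$. At the remaining positions it involves only $p=k-m+1$ letters, and it satisfies Lemma~\ref{four}(i) for these positions, as well as (ii). We claim that $F=0$ whenever $p+1$ of the remaining variables, in the order of their positions, have the values $t,t+1,\ldots,t+p$.

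The other variables may be taken to be generic, so we may assume that the positions are consecutive. At $z_{i+1}=z_i+1$, Lemma~\ref{four}(i) gives $e_iF=[2]F$. As $[2]\ne0$, components with equal letters at $i$ and $i+1$ vanish. Also, components that differ by exchanging these two letters are non--zero multiples of each other. Among $p+1$ letters two are equal, and they can be made adjacent. This proves the claim.

\medskip

{\it The component at $w_0$.} We show by downward induction on $m$ that $\Phi_{w_0}$ is $P_m\cdots P_k$ times a Laurent polynomial in the variables of the first $m-1$ blocks. Suppose that $\Phi_{w_0}=P_{m+1}\cdots P_k\,G$, where $G$ involves only the first $m$ blocks. Let $i<j$ lie in block $m$.

For adjacent positions $r,r+1$ in this block, Lemma~\ref{four}(i) reads
$$
[1-z_r+z_{r+1}]\,\Phi_{w_0}(z)=[1+z_r-z_{r+1}]\,\Phi_{w_0}(s_rz).
$$
Hence $\Phi_{w_0}$ vanishes at $z_{i+1}=z_i+1$. Moving the second variable to the right, we see that it vanishes at $z_j=z_i+1$.

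Next put $z_j=-(z_i+k-m+1)$. In each block $l>m$, give one variable the value $z_i+l-m$, and keep all other variables generic. Move $z_j$ to the last position and change its sign. The resulting point contains $z_i,z_i+1,\ldots,z_i+k-m+1$ in this order, so $F$ vanishes there. Now undo the sign change and the moves. This is possible because $z_j$ differs generically from every other variable. We conclude that $\Phi_{w_0}$ vanishes at the original point. The factors $P_{m+1},\ldots,P_k$ do not vanish there, so $G$ vanishes at $z_i+z_j+k-m+1=0$.

Thus $P_m$ divides $G$. It has extreme exponents $\pm(n-1)$ in each $q^{2z_j}$ of its block. By Lemma~\ref{four}(iii), the quotient does not involve these variables. This completes the induction, and we obtain
$$
\Phi_{w_0}=C_n(y)\,P_1\cdots P_k .
$$

\medskip

{\it The left reflection.} It is an identity between Laurent polynomials, so we may take $q$ to be generic. Splits are inclusions and merges are elements of the Hecke algebra. Hence $\Phi$ takes values in the Hecke module $\mathcal I$ generated by $\Omega^{\otimes n}$.

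We use the standard representation theory of the generic Hecke algebra \cite{jimbo,wenzl}, labelled so that $a_m$ corresponds to a column of length $m$. The constituents of $V^{\otimes N}$ have at most $k$ rows. The module induced from $n$ columns of length $k$ has only one such constituent, the $k\times n$ rectangle, and it occurs once. So $\mathcal I$ is this irreducible module. A rectangle has a single corner. Therefore $\mathcal I$ is still irreducible under $e_2,\ldots,e_{N-1}$.

The substitution $z_1\mapsto-z_1-\theta$ fixes $[1+z_1-z_j][z_1+z_j+k]$, and hence it fixes $\Phi_{w_0}$. By \eqref{dd} for $i\ge2$, it fixes the components of all words that begin with $1$. The vectors of $\mathcal I$ in which all these components vanish form a proper submodule for $e_2,\ldots,e_{N-1}$, which must be zero. So the substitution fixes $\Phi$.

\medskip

{\it The constant.} If $D\ne0$, then $\Phi\ne0$ by Lemma~\ref{four}(iv) and induction on $n$. It follows that $C_n(y)\neq0$ and that $\Psi_n=\Phi/C_n(y)$ is the minimal solution. In particular, $\Psi_n$ does not depend on $y$. By Lemma~\ref{four}(iv),
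$$
\Psi_n(y,\ldots,y+k-1,z')=\gamma(y)\prod_{j>k}[y+k-z_j][y+k+z_j]\cdot\Omega\otimes\Psi_{n-1}(z'),
$$
where $\gamma(y)=([k]!)^nD^{n-1}C_{n-1}(y)/C_n(y)$.

The left--hand side is a Laurent polynomial in $q^{2y}$ with exponents bounded in absolute value by $k(n-1)$. The product on the right has extreme exponents $\pm k(n-1)$, and all its zeros move with $z'$. So $\gamma$ is a Laurent polynomial in $q^{2y}$, and it must be a non--zero constant. Since $C_1=[k]!$, induction gives $C_n(y)=C\,D^{\binom n2}$ with $C\ne0$. This proves \eqref{zpsi}.

Lemma~\ref{lowest} now yields \eqref{websum}. The vector is non--zero because $\Psi_{w_0}(0)=([k]!)^{\binom n2}$.

\medskip

{\it The Hamiltonian.} If $q=e^{i\pi/\theta}$, then $\Psi$ has period $\theta$ in each variable. By \eqref{qkz}, it is therefore even in $z_1$ and in $z_N$. The terms of first order in \eqref{dd} at $z=0$ give
$$
\frac{2\eta}{q-q^{-1}}\,(e_i-[2])\Psi(0)=\partial_{i+1}\Psi(0)-\partial_i\Psi(0).
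$$
When we sum over $i$, the right--hand side telescopes to $\partial_N\Psi(0)-\partial_1\Psi(0)=0$.
\end{proof}

\section{Remarks}

Theorem~\ref{vector} refines Theorem~\ref{count} in the following sense. The sum rules of \cite{dz,df} are formed at $q=e^{i\pi/\theta}$ (in our sign convention) with a linear form $v$ that satisfies $v\,e_i=[2]v$ for all $i$. Such a form turns a merge into $\Lambda^hV$ into the number $[h]$. If it is normalized by $v(\Omega^{\otimes n})=1$, then
$$
v\big(c(M)\web(M)\big)=w(M).
$$
So the matrices in $\mathcal R_{n,k}$ account for the eigenvector of the open chain term by term, as well as for its sum rule.

\medskip

For $k\ge3$ our interpretation of $A_V^{(k)}(n)$ is a partition function with positive algebraic weights, and not the cardinality of a set. We do not know a natural family of objects whose plain count is $A_V^{(k)}(n)$ for all $k$. Already for $n=2$ one has
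$$
A_V^{(k)}(2)=\frac{2\,(4k+1)!}{(k+1)!\,(3k+2)!},
$$
the number of intervals in a Tamari lattice. It would be interesting to see these intervals in $\mathcal R_{2,k}$.

\medskip

For $k=2$, Theorem~\ref{count} states that $\mathcal R_{n,2}$ has as many elements as there are vertically symmetric $(2n+1)\times(2n+1)$ ASMs. Our proof does not provide a bijection between the two sets.

\end{document}
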